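# Asymptotically Exact Kinetics of Heterogeneous Single-Species Annihilation

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study annihilating random walks in dimension $d\ge3$ when each particle carries its own diffusivity. For every distribution of diffusivities bounded away from zero and infinity, and for every initial density, we prove that the mean-field rate equation holds at long times, with a relative error that decays as a power of time. The non-universal exponents and logarithmic factors predicted by Krapivsky, Ben-Naim, and Redner then follow for the particle system itself, together with the exact amplitude of the total density. We also prove that the rate equation can fail above two dimensions. If the distribution extends to zero as $D^\mu$, its predictions cannot all hold when $(d-2)\mu<3-d$, because a fast particle can survive inside a rare void.

## I. Introduction

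For identical random walkers that annihilate on contact, the long-time kinetics is known rigorously [1,2]. On $\mathbb Z^d$ with $d\ge3$ and jump rate $D$, the density is asymptotic to $1/(2\gamma Dt)$, where $\gamma$ is the probability that a simple random walk never returns to its starting point. For related coalescing systems, van den Berg and Kesten obtained such laws by justifying the rate equation directly [3].

Krapivsky, Ben-Naim, and Redner [4] considered particles with different diffusivities. From the rate equation they predicted that, for $d>2$, the slowest species takes over and the others decay with exponents set by ratios of diffusivities. Later work has concentrated on an impurity in a homogeneous background, by exact methods in one dimension [5] and by the renormalization group [6]. The closest rigorous result is due to Tribe and Zaboronski [7], who derived modified rate equations and a non-universal exponent for $A+A\to A$, $B+A\to A$ in $d\ge3$. In all these problems the background evolves on its own. In a true mixture every species depletes every other, and one must rule out spatial segregation without the duality available for identical particles. To our knowledge this has not been done.

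We treat the following model. Each site of $\mathbb Z^d$ is occupied independently with probability $c_0\in(0,1]$. Each particle draws a diffusivity $D$ from a distribution $\nu$ and performs a simple random walk with total jump rate $D$. Any two particles that meet annihilate. Let $S(D,t)$ be the survival probability of a particle of diffusivity $D$ placed at the origin. The concentration of such particles is $P(dD,t)=c_0S(D,t)\nu(dD)$, and we write $c=\int P$ and $m=\int DP$.

**Theorem 1.** *Let $d\ge3$. Let $\nu$ be supported in $[a,b]$, where $a>0$ is the smallest point of its support. There are $\kappa\in(0,1)$ and a continuous function $A>0$ such that, uniformly in $D\in[a,b]$,*

$$-\partial_t\ln S(D,t)=\gamma\,[Dc(t)+m(t)]+O(t^{-1-\kappa}),\tag{1}$$

$$S(D,t)=A(D)\sqrt{c(t)}\,\exp\Big[-\gamma D\int_0^tc(s)\,ds\Big]\,[1+O(t^{-\kappa})].\tag{2}$$

Equation (2) is the mean-field solution of [4] with a renormalized initial distribution. For every such $\nu$ it gives

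$$c(t)\simeq 1/(2\gamma at),\tag{3}$$

where $\simeq$ means that the ratio tends to 1. For finitely many species, $a=D_1<D_2<\cdots$, the concentrations are

$$c_k(t)=C_k\,t^{-(D_1+D_k)/2D_1}\,[1+O(t^{-\kappa'})],\tag{4}$$

with $C_k,\kappa'>0$. If instead $\nu$ has density $\simeq{\rm const}\,(D-a)^\mu$ near $a$, with $\mu>-1$, then

$$c=\frac1{2\gamma at}\Big[1-\frac{2+2\mu+o(1)}{\ln t}\Big],\qquad S\simeq C(D)\,t^{-(D+a)/2a}(\ln t)^{(1+\mu)D/a}.\tag{5}$$

The condition $a>0$ cannot be dropped.

**Theorem 2.** *Let $d\ge3$ and $c_0<1$, and let $\nu$ be supported in $[0,b]$. Suppose that $c\le t^{-\alpha+o(1)}$ and $m\le t^{-1+o(1)}$, with $0\le\alpha\le2/d$. Then for each fixed $D\in(0,b]$,*

$$S(D,t)\ge\exp[-t^{\omega+o(1)}],\qquad\omega=\frac{d-2\alpha}{d+2}.\tag{6}$$

For a density $\simeq{\rm const}\,D^\mu$ near zero, the rate equation predicts [4] that $c$, $m$ and $-\ln S$ are of order $t^{-\alpha}$, $t^{-1}$ and $t^{1-\alpha}$, with $\alpha=(2+2\mu)/(3+2\mu)$. Since $\omega<1-\alpha$ when $\alpha<2/d$, these three predictions cannot all hold when $(d-2)\mu<3-d$. In three dimensions this is the entire range $-1<\mu<0$.

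Section II derives a space-dependent rate equation with controlled errors. Section III shows that, at most times, a single diffusivity dominates everywhere. Section IV deduces that spatial fluctuations die out, which proves Theorem 1. Theorem 2 is proved in Sec. V, and Sec. VI lists what remains open.

## II. Rate Equations from the Particle System

Throughout, $T$ is a large parameter. A quantity is *negligible* if it is $O(T^{-k})$ for every $k$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Polynomially many such events hold simultaneously. Constants $C$ may change from line to line.

Let $\Delta$ be the generator of the rate-one walk and $p_s$ the kernel of $e^{s\Delta}$. Shifting the contour in the Fourier integral gives the standard bounds

$$p_{Ds}+\sqrt{1+s}\,|\nabla p_{Ds}|+|\partial_Dp_{Ds}|\le C(1+s)^{-d/2}e^{-2|x|/\sqrt{1+s}}\tag{7}$$

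for $a\le D\le b+1$. Let $\phi_t(x)\propto\exp(-\sqrt{1+|x|^2/t})$ have unit sum, so that $|\Delta\phi_t|\le C\phi_t/t$. We write $\langle f\rangle_{x,t}=\sum_y\phi_t(y-x)f(y)$.

### A. Tracers

Assign each particle its free trajectory in advance, and delete one particle from a finite system. The two systems differ by exactly one particle at all later times. Indeed, when the extra particle meets a common one, both vanish in one system, and the common one becomes the extra particle of the other. This discrepancy, or *tracer* [8], makes unbiased jumps at rate at most $b$. There are two consequences.

*Locality.* A tracer is a martingale, so it travels a distance $r$ within time $t$ with probability at most $Ce^{-r^2/C(t+r)}$. Add or delete particles one at a time. For $T\le t\le T^2$, the history of a site up to time $t$ is then w.o.p. unaffected by changes made farther than $\sqrt t\ln T$ away. The same estimate constructs the infinite system.

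*Concentration.* Consider a function of $N$ independent variables that changes by at most $\ell$ when one of them is altered. By McDiarmid's inequality [9], it deviates from its mean by more than $z$ with probability at most $2e^{-2z^2/N\ell^2}$. This applies, with $\ell=2\|f\|_\infty$, to the sum of $f(X_i,D_i)$ over the survivors of $N$ given particles, where $X_i$ denotes position.

Fix a small $\delta>0$, and put $L=T^\delta$ and $t_*=LT$. By locality, up to time $t_*$ we may work on a torus of side $R=\lceil\sqrt{t_*}(\ln T)^2\rceil$. Functions on the torus are extended periodically.

### B. The number of particles

Whatever the configuration at time $T/16$, the number of particles at time $T/4$ satisfies w.o.p.

$$N\le CR^d/T.\tag{8}$$

We first bound the mean by the pairing argument of [1]. Let $n\ge2R^{-d}$ be the current expected density. Cut the torus into boxes with sides between $r$ and $2r$, where $r=\lceil(2/n)^{1/d}\rceil$, and pair the particles within each box. On average there are at least $nR^d/4$ pairs.

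The free trajectories of a pair meet within time $r^2$ with probability at least $r^{2-d}/C$, and then at least one member is dead. Hence $1/n$ grows by at least $r^2/C$ in time $r^2$. As $r^2\le C/n$, the expected number after a time $T/16$ is at most $CR^d/T$.

By concentration, such a period turns a bound $N_0\ge R^d/T$ on the number into the bound $CR^d/T+N_0^{2/3}$, w.o.p. Three periods, starting from $N_0=R^d$, give (8), because $R^{8d/27}\le R^{d-2}\le R^d/T$.

### C. Closure

Condition on a configuration at time $T/4$ that obeys (8), and label its particles. Let $n_i(x,t)$ and $n_{ij}(x,y,t)$ be the conditional probabilities that the indicated particles are alive at the indicated sites. For $t\ge T/3$, comparison with free motion bounds any such $k$-particle probability by $q^k$, where $q=CT^{-d/2}$. Put $\beta=Nq\le L^d/T$. The exact evolution is

$$\partial_tn_i(x)=D_i\Delta n_i(x)-\frac1{2d}\sum_{j\ne i}\sum_{y\sim x}\big[D_jn_{ij}(x,y)+D_in_{ij}(y,x)\big].\tag{9}$$

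Following [3], we look back over a time $s=T^{1-1/(4d)}$. The function $n_{ij}$ evolves as two walkers killed on meeting, up to a three-body term $O(q^2\beta)$. The kernel of these two walkers is symmetric.

Started from neighbors, they avoid each other until time $\sqrt s$ with probability $\gamma+O(s^{-1/4})$, and they meet later with probability $O(s^{-1/4})$. Their displacement by time $\sqrt s$ is of order $s^{1/4}$. By (7), their kernel at time $s$ is therefore within $O(s^{-1/4})$ in $\ell^1$ of $\gamma p_{D_is}\otimes p_{D_js}$, centered at $x$.

Let $F_j=p_{D_js}(x-X_j)$ if $j$ is alive at time $t-s$, and $F_j=0$ otherwise. The loss term in (9) then equals

$$\gamma\,\mathbb E\Big[F_i\sum_{j\ne i}(D_i+D_j)F_j\Big]+O\big(q[s\beta^2+\beta s^{-1/4}]\big).\tag{10}$$

Including $j=i$ changes the inner sum by $O(s^{-d/2})$. By concentration, the sum is w.o.p. within $C\sqrt N s^{-d/2}\ln T$ of its mean. Also $\mathbb EF_j=n_j(x,t)+O(sq\beta)$ by (9).

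Set $\rho_i=\gamma n_i$, $u=\sum_i\rho_i$ and $w=\sum_iD_i\rho_i$. For $T/2\le t\le t_*$ we have shown that

$$\partial_t\rho_i=D_i\Delta\rho_i-V_{D_i}\rho_i+\mathcal E_i,\qquad V_D=Du+w,\tag{11}$$

with $|\mathcal E_i|\le Cq[s\beta^2+\beta s^{-1/4}+\sqrt Ns^{-d/2}\ln T]$. The last term in the bracket is at most $L^CT^{-9/8}$, since $d\ge3$.

Write $\xi$ for any quantity bounded by $L^CT^{-1/(4d)}$ with $C$ independent of $\delta$. Then

$$|\mathcal E_i|\le\xi T^{-d/2-1},\qquad\sum_i\sup_x|\mathcal E_i|\le\xi T^{-2},\qquad\sum_x|\mathcal E_i|\le\xi T^{-1}.\tag{12}$$

We fix $\delta$ so small that each of the finitely many $\xi$'s below is at most $1/L$. Dropping the $\mathcal E_i$ from any time onward, with $V$ held fixed, changes the $\rho_i$ by at most $\xi/T$ in total at each site. We may therefore use the Feynman–Kac formula with this error.

### D. A priori bounds

Let $\rho_g=\sum_ig(D_i)\rho_i$ with $g\ge0$. Comparison with free motion gives

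$$\begin{aligned}\rho_g(x,t)&\le C\langle\rho_g(s)\rangle_{x,t}&&(s\le3t/4),\\ \langle\rho_g(s')\rangle_{x,t}&\le C\langle\rho_g(s)\rangle_{x,t}&&(s\le s'\le t).\end{aligned}\tag{13}$$

Summing (11) gives $\partial_tu=\Delta w-2uw+O(\xi T^{-2})$. Thus $Z(s)=\langle u(s)\rangle_{x,t}$ obeys $Z'\le CZ/t-2aZ^2+t^{-2}$ on $[t/2,t]$, which forces $Z(3t/4)\le C/t$. By (13),

$$u,\ V_D\le C/t\qquad(T\le t\le t_*).\tag{14}$$

For $h\le1/2$ and $(1-h)t\ge T$, Duhamel's formula and (7) now give

$$\sum_i\big|\rho_i(x,t)-e^{D_iht\Delta}\rho_i(x,(1-h)t)\big|\le(Ch+\xi)/t.\tag{15}$$

We also need, for large $t$ and uniformly in $D$,

$$S(D,4t)\ge S(D,t)/C,\qquad S(D,t)\ge t^{-C}.\tag{16}$$

To prove this, sum (11) over $x$ for the tagged particle, use (14), and average. For some $\theta\in(0,1)$, the sequence $S_k=S(D,4^k)$ obeys

$$S_{k+1}\ge\theta S_k-o(1)S_{k-1}-\text{negligible}.\tag{17}$$

This holds with the same constants after conditioning on the configuration at time 1. With probability bounded below, the tagged particle is at that time alive at the origin and alone in a ball of any prescribed radius. Given $k_0$, a large enough radius makes the conditional $S_{k_0}$ at least $1/2$. For large $k_0$, induction in (17) then gives $S_{k+1}\ge\theta S_k/2$ for the conditioned process. This proves the second bound in (16), and $S_k\ge(\theta/2)^k/C$.

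Consequently the unconditioned ratio $S_k/S_{k-1}$ exceeds $\theta/4$ at some large $k$, bounded uniformly in $D$. By (17) it stays above $\theta/4$ thereafter, which proves the first bound.

## III. Selection of a Single Diffusivity

From now on $\mathbb E$ averages over the configuration at time $T/4$, with $\rho_i=0$ if (8) fails. The measure $\rho(x,t)=\sum_i\rho_i(x,t)\delta_{D_i}$ has mean $\gamma P(dD,t)$, up to a negligible error.

### A. Spatial averages and the total density

Let $t_0\in[T,t_*]$, and apply locality to the periods before and after $T/4$. Up to a negligible error in total variation, $\rho(x,t_0)$ is w.o.p. equal to a *local* variable. This is a measure of mass at most $C/t_0$ that depends only on the particles started within $r=3\sqrt{t_0}\ln T$ of $x$.

Let $g(x)\ge0$ be a bounded Lipschitz function of $t_0\rho(x,t_0)$, and put $\Lambda=(\ln T)^{2d+8}$. Then w.o.p.

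$$\langle g\rangle_{x,t}\le2\,\mathbb Eg+\frac1{\Lambda\ln T}\qquad(\Lambda t_0\le t\le R^2).\tag{18}$$

Indeed, cubes of side of order $r$ fall into a bounded number of classes, each consisting of independent cubes. One cube contributes at most $C(r/\sqrt t)^d$. By Chernoff's bound, a sum of independent variables in $[0,\ell]$ is w.o.p. at most twice its mean plus $\ell(\ln T)^2$.

As a first application take $t=\Lambda T$. Equations (13), (18) and (16) give, w.o.p.,

$$u(x,t)\le Cc(T)+\frac C{t\ln T}\le\Lambda^Cc(t)+\frac{o(1)}t.$$

Averaging the equation for $u$, and using $\mathbb EN\le R^dc(T/4)$ in the error term, we obtain $-tc'/c\le\Lambda^Ctc+o(1)$. So $tc$ grows at least as $t^{1/2}$ whenever it is below $\Lambda^{-C}/4$. Therefore, for large $t$,

$$tc(t)\ge(\ln t)^{-C}.\tag{19}$$

### B. Selection on average

Let $\tau$ denote the logarithm of time. For a reference diffusivity $D_0$, define

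$$M=2tw,\quad v=2D_0tu,\quad Y=t\sum_i|D_i-D_0|\rho_i,\quad Y_-=t\sum_i(D_0-D_i)_+\rho_i.$$

The homogeneous solution containing only $D_0$ has $M=v=1$ and $Y=0$. In general $tV_{D_0}=(v+M)/2$ and $(M-v)/2=Y-2Y_-$. This gives the identity

$$(M^2-M)+(1-tV_{D_0})=(M-1)^2+Y-2Y_-.\tag{20}$$

We bound the first term on the left by convexity and the second by Jensen's inequality. The combination is in the spirit of Volterra's Lyapunov function, and a related comparison of means is used for competing populations in [10].

With $w_2=\sum_iD_i^2\rho_i$, Eq. (11) gives $\partial_tw=\Delta w_2-uw_2-w^2+O(\xi T^{-2})$. Since $uw_2\ge w^2$,

$$\partial_\tau M\le2t^2\Delta w_2+M-M^2+\xi.\tag{21}$$

By translation invariance and (14), $\int\mathbb E(M^2-M)\,d\tau\le C$ over any interval in $[T,t_*]$.

Next we choose $D_0$. Put $\epsilon=(\ln T)^{-1/2}$ and $\eta=(\ln T)^{-C_1}$. By (19), we can take $C_1$ so large that $\eta\le\Lambda^{-2}$ and $t\,\mathbb Eu\ge\eta$ on $[T,t_*]$. Define

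$$W(D,t)=t\,\mathbb E\sum_{D_i\le D}\rho_i.$$

Let $D_0(t)$ be the smallest $D\in\{a,a+\epsilon,\dots\}$ such that $W(D,t')\ge\eta$ for some $t'\in[T,t]$. This function is non-increasing, so it is constant on at most $C/\epsilon$ intervals. On such an interval $[t_1,t_2)$ we have $W(D_0,t_1)\ge\eta$, while $W(D_0-\epsilon,t)<\eta$ throughout. In particular $\mathbb EY_-\le C\epsilon$.

Let $\rho^f(x,t)$ be the density obtained by evolving freely, from time $t_1$, the $\rho_i$ with $D_i\le D_0$. For these particles $V_{D_i}\le V_{D_0}$. Apply Jensen's inequality to the Feynman–Kac formula, averaging jointly over the configuration, the starting point and the path:

$$\ln\frac{W(D_0,t_2)+\xi}{W(D_0,t_1)}\ge\int_{t_1}^{t_2}\Big(1-\frac{\mathbb E[\rho^f\,tV_{D_0}]}{\mathbb E\rho^f}\Big)d\tau.\tag{22}$$

The left side is at most $C\ln\ln T$, and $\mathbb E\rho^f\ge\eta/t_1$. For $t\ge2t_1$, the local representation and (7) give

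$${\rm Var}\,\rho^f\le Ct_1^{-2}(\ln T)^d(t_1/t)^{d/2}.$$

The quotient in (22) therefore differs from $\mathbb E[tV_{D_0}]$ by at most $C\min\{1,\eta^{-1}(\ln T)^{d/2}(t_1/t)^{d/4}\}$. The integral of this difference is also at most $C\ln\ln T$. Hence $\int_{t_1}^{t_2}\mathbb E(1-tV_{D_0})\,d\tau\le C\ln\ln T$.

Insert both bounds in (20) and sum over the intervals:

$$\int_T^{t_*}\mathbb E[(M-1)^2+Y]\,d\tau\le C\epsilon^{-1}\ln\ln T+C\epsilon\ln T.\tag{23}$$

Call a time *regular* if the integrand is at most $(\ln T)^{-1/4}$. The remaining times have $\tau$-measure $o(\ln L)$.

### C. Selection at every site

Let $t_0$ be regular and let $t=\Lambda t_0\le t_*$. Keep $D_0=D_0(t_0)$ fixed on $[t_0,t]$. Fix a site $x$ and a large constant $H$, and put $\phi=\phi_{Ht}(\cdot-x)$.

In this subsection $\langle\cdot\rangle_s$ is the average at time $s$ with weight $\psi_s=e^{D_0(t-s)\Delta}\phi$. These weights are comparable to $\phi$, and $|\Delta\psi_s|\le C\psi_s/Ht$, with constants independent of $H$. By (18) and (13), w.o.p.

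$$\zeta:=\langle|v-1|+Y\rangle_{t_0}\le C(\ln T)^{-1/8},\qquad\langle Y_-\rangle_s\le C\epsilon\quad(t_0\le s\le t).\tag{24}$$

For the second bound, diffusivities above $D_0-\epsilon$ contribute at most $C\epsilon$. The others contribute at most $C\Lambda[2\eta+1/(\Lambda\ln T)]$.

Average (21) with $\psi_s$. The Laplacian term and the time derivative of the weight combine into $2s^2\sum(\Delta\psi_s)(w_2-D_0w)$, and $|w_2-D_0w|\le bY/s$. Thus

$$\langle M\rangle_t-1\le C\zeta+\xi+\int_{t_0}^t\langle M-M^2+CY/H\rangle_s\,d\tau.\tag{25}$$

Now put $v_i=2D_0t_0\rho_i(t_0)$. Jensen's inequality in the Feynman–Kac formula gives

$$\langle v\rangle_t+\xi\ge\Lambda Z\exp\Big[-Z^{-1}\int_{t_0}^tJ(s)\,ds\Big],$$

where $Z=\sum_{i,y}v_i\,e^{D_i(t-t_0)\Delta}\phi$ and

$$J(s)=\sum_{i,y}\big(e^{D_i(s-t_0)\Delta}v_i\big)\,V_{D_i}(s)\,\big(e^{D_i(t-s)\Delta}\phi\big).$$

By (7) and (14), replacing $D_i$ by $D_0$ in all three factors changes $J$ by at most $C\langle Y\rangle_{t_0}/s$. Replacing $\sum_iv_i$ by 1 then changes it by at most $C\langle|v-1|\rangle_{t_0}/s$. Hence $J=\langle V_{D_0}\rangle_s+O(\zeta/s)$, and likewise $Z=1+O(\zeta)$. Since $z-1\ge\ln z$,

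$$\langle v\rangle_t-1\ge\int_{t_0}^t\langle1-sV_{D_0}\rangle_s\,d\tau-C\zeta\ln\Lambda-\xi.\tag{26}$$

Subtract (26) from (25) and use (20). We have $\langle M-v\rangle_t\ge-C\epsilon$ by (24), and we choose $H$ so that $C/H\le1/2$. The result is

$$\int_{t_0}^t\langle(M-1)^2+Y/2\rangle_s\,d\tau\le C(\zeta+\epsilon)\ln\Lambda+\xi=o(1).\tag{27}$$

Finally, fix $K>1$ and a small $h>0$. For $s\in[t/K^2,t]$ and $s'\in[(1-2h)s,(1-h)s]$, Eqs. (15) and (7) give

$$|M(x,s)-1|+Y(x,s)\le Ch+\xi+C_{h,K}\langle|M-1|+Y\rangle_{s'}.$$

Average over $s'$, use (27), and let $h\to0$ after $T\to\infty$. Since $|M-v|\le2Y$, we conclude that w.o.p.

$$\sup_x\big(|M-1|+|v-1|+Y\big)=o(1)\quad\text{on }[t/K^2,t].\tag{28}$$

Divide $[T,t_*]$ into steps $[K^jT,K^{j+1}T]$. Call a step *good* if it lies in one of the intervals in (28), and fix one such interval for each good step. These choices are deterministic. All but $o(\ln L)$ steps are good.

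## IV. Decay of Fluctuations

### A. Stability

By the *data* we mean the initial particles and their trajectories up to time $T/4$. Let $\Omega$ be the set of data on which the following hold: the bound (8), the local representation at time $T$, and (28) on every good step. Its complement has negligible probability.

Let $\rho$ and $\rho'$ come from two elements of $\Omega$. Put $\sigma=\rho-\rho'$, and let $\|\sigma\|$ be its total variation in $D$, summed over sites. Apart from closure errors, whose total effect on $\|\sigma\|$ is at most $\xi T^{d/2-1}$,

$$\partial_s\sigma=D\Delta\sigma-V_D\sigma-\rho'\int(D+D')\,\sigma(dD').\tag{29}$$

By (14), $\|\sigma\|$ grows by at most a factor $K^C$ in any step.

Consider a good step $[t,Kt]$, and put $n=\|\sigma(t)\|$. Write $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ solves (29) without the last term and $\sigma_1(t)=\sigma(t)$. Since $sV_D\ge M/2=1/2-o(1)$, we have $\|\sigma_1(s)\|\le C(t/s)^{1/2}n$.

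The part $\sigma_2$ is generated by the last term. By (28), $\rho'$ has mass $(1+o(1))/2D_0s$, and $\int|D-D_0|\rho'=o(1)/s$. Hence $\|(D-D_0)\sigma_2\|=o(n)$. Moreover, by (7), replacing $D$ by $D_0$ and $V_{D_0}$ by $1/s$ in Duhamel's formula for $\sigma_2$ costs only $o(n)$.

Put $z=\int\sigma_2(dD)$ and $f=\int(D+D_0)\sigma_1(dD)/2D_0$. With errors measured in $\ell^1$,

$$\begin{aligned}z(s)&=-\frac1s\int_t^se^{D_0(s-s')\Delta}(z+f)(s')\,ds'+o(n),\\ \|\sigma_2(s)\|&\le\frac1s\int_t^s\|(z+f)(s')\|\,ds'+o(n).\end{aligned}\tag{30}$$

Let $z_0$ be the first term on the right of the first line. It satisfies

$$\partial_sz_0=D_0\Delta z_0-[2z_0+f+o(n)]/s.$$

The damping $2/s$ gives $\|z(s)\|\le C(t/s)^{1/2}n+o(n)$. The second line of (30) then gives the same bound for $\sigma_2$. Here $C$ is independent of $K$.

We now fix $K$ so large that a good step multiplies $\|\sigma\|$ by at most $K^{-2/5}$. Combining all steps,

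$$\|\sigma(t)\|\le L^{-1/3}\|\sigma(T)\|+\xi T^{d/2-1}\qquad(t_*/2\le t\le t_*).\tag{31}$$

### B. Concentration

Cut the torus into cubes with sides of order $\sqrt T\ln T$. There are at most $CL^{d/2}(\ln T)^d$ of them, and their data are independent. If two elements of $\Omega$ differ in $j\ge1$ cubes, the local representation gives $\|\sigma(T)\|\le CjT^{d/2-1}(\ln T)^d$.

Take $h=L^{-1/(12d)}$ and define

$$F=\sum_ie^{D_iht_*\Delta}\rho_i(x,(1-h)t_*).$$

By (7) and (31), the two values of $F$ differ by at most $j\ell$, where

$$\ell=C(ht_*)^{-d/2}L^{-1/3}T^{d/2-1}(\ln T)^d.$$

Extend $F$ outside $\Omega$ by taking the infimum, over elements of $\Omega$, of $F$ plus $\ell$ times the number of differing cubes. The extension satisfies the hypothesis of McDiarmid's inequality. Thus $F$ is w.o.p. within

$$\ell L^{d/4}(\ln T)^C=t_*^{-1}h^{-d/2}L^{2/3-d/4}(\ln T)^C\le t_*^{-1}L^{-1/24}(\ln T)^C$$

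of a constant. This is less than $h/t_*$. Since $F$ is bounded, the constant may be taken to be its mean.

By (15), $F$ is within $Ch/t_*$ of $u(x,t_*)$. The same argument, with a factor $D_i$ inserted in $F$, applies to $w$. Hence w.o.p., at every site,

$$V_D(x,t_*)=\gamma\,[Dc(t_*)+m(t_*)]+O(h/t_*).\tag{32}$$

Now force the origin to start with a particle of diffusivity $D$. This creates at most two tracers. It therefore changes $\rho$ by at most 2 in the norm $\|\cdot\|$, and changes $F$ by $O((ht_*)^{-d/2})$. So (32) remains valid.

Sum (11) over $x$ for this particle and average. At $t=t_*$,

$$-\partial_tS=[\gamma(Dc+m)+O(h/t)]\,S+O(\xi/T)\,S(D,T/4)+\text{negligible}.$$

By (16), the last two terms are $O(hS/t)$. Every large $t$ equals $t_*$ for some $T$, so (1) holds with $\kappa=\delta/[12d(1+\delta)]$.

### C. The decay laws

Averaging (1) with weight $P$ gives $-c'/c=2\gamma m+O(t^{-1-\kappa})$. Put $U=\gamma\int_0^tc(s)\,ds$. The derivative of $\ln S-\frac12\ln c+DU$ is then $O(t^{-1-\kappa})$. This function is continuous in $D$ and converges uniformly, which proves (2) and completes the proof of Theorem 1.

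By (19), $(1/c)'=2\gamma m/c+O(t^{-\kappa/2})$. Since $m/c\le b$, it follows that $U\to\infty$. Equation (2) then gives $m/c\to a$, which proves (3).

For the finer results, define $\mathcal L(U)=c_0\int A(D)e^{-DU}\nu(dD)$. Integrating (2) over $\nu$ gives $\sqrt c=\mathcal L(U)[1+O(t^{-\kappa})]$. Since $U'=\gamma c$,

$$\int_0^U\mathcal L(y)^{-2}\,dy=\gamma t\,[1+O(t^{-\kappa})].\tag{33}$$

For finitely many species, $\mathcal L={\rm const}\,e^{-aU}[1+O(e^{-(D_2-a)U})]$. Thus $e^{2aU}={\rm const}\,t\,[1+O(t^{-\kappa'})]$, and (2) gives (4).

For a density $\simeq{\rm const}\,(D-a)^\mu$, we have $\mathcal L\simeq{\rm const}\,e^{-aU}U^{-1-\mu}$. Thus $e^{2aU}\simeq{\rm const}\,t(\ln t)^{-2-2\mu}$ and $m/c-a\simeq(1+\mu)/U$. These give (5).

## V. Arbitrarily Slow Particles

To prove Theorem 2, we confine the tagged particle to a growing void. This is the mechanism familiar from static traps [11], but here the traps move and react.

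Fix an integer $n$. Let $t_0=0$ and $t_k=t^{k/n}$ for $1\le k\le n$. Let $B_k$ be the ball about the origin of radius $R_k=t_k^{(1+\alpha)/(d+2)}$. Then

$$t_k/R_k^2=R_k^dt_k^{-\alpha}=t_k^\omega,\qquad R_k^{d-2}\le t_k^\omega,$$

where the inequality uses $\alpha\le2/d$.

Call the system *clear* if, for each $k$, no particle lies in $B_k$ during $[t_{k-1},t_k]$. An independent walker stays inside these balls with probability at least $e^{-Ct^\omega}$, and it has no effect on the other particles while it lives. Therefore

$$S(D,t)\ge e^{-Ct^\omega}\,{\rm Prob}({\rm clear}).$$

Consider an auxiliary system, with the same free trajectories, in which any particle found in $B_k$ during $[t_{k-1},t_k)$ is removed. Let $Q_k$ be the expected number of removals before $t_k$. It is finite, by comparison with free motion. Each removal creates at most one tracer between the two systems. A tracer follows the steps of a simple random walk until it possibly disappears.

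Let $G$ be the lattice Green function, for which $G\asymp|x|^{2-d}$ and $|\nabla G|\le C|x|^{1-d}$ [12]. Let $r$ be a large constant multiple of $R_k$. Multiply the superharmonic function $\min\{1,G/\min_{B_k}G\}$ by a smooth cutoff that falls from 1 to 0 between radii $r$ and $2r$. The product $f$ equals 1 on $B_k$ and satisfies

$$\Delta f\le C(R_k/r)^{d-2}r^{-2}\,\mathbf 1_{|x|\le3r}.$$

Follow the sum of $f$ over the particles of the auxiliary system. Each removal lowers it by 1, and annihilation cannot raise it. Every particle of the auxiliary system either belongs to the true system or is a tracer. So the mean of the sum just before $t_{k-1}$ is at most $Cr^dc(t_{k-1})+Q_{k-1}$. By transience, a tracer makes on average at most $Cr^2$ jumps from the ball of radius $3r$. Hence

$$Q_k-Q_{k-1}\le Cr^dc(t_{k-1})+Q_{k-1}+C\Big(\frac{R_k}r\Big)^{d-2}\Big[r^{d-2}\int_0^tm(s)\,ds+Q_k\Big].\tag{34}$$

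Choose $r/R_k$ so that the coefficient of $Q_k$ on the right is at most $1/2$. By hypothesis, $c(t_{k-1})\le t_k^{-\alpha}t^{\alpha/n+o(1)}$ and $\int_0^tm\,ds\le t^{o(1)}$. Iterating (34) gives $Q_n\le t^{\omega+\alpha/n+o(1)}$.

With probability at least $1/3$, at most $2Q_n+1$ particles are removed, and all of them started within distance $t^2$ of the origin. Let $I$ be the set of their starting sites. These particles had no collisions before removal, so emptying $I$ at time zero produces a clear system. For each fixed $I$, therefore,

$${\rm Prob}(\text{the removed set is }I)\le{\rm Prob}({\rm clear}\mid I\text{ empty})\le(1-c_0)^{-|I|}\,{\rm Prob}({\rm clear}).$$

There are at most $(Ct^{2d})^{2Q_n+1}$ possible sets. Summing over them gives ${\rm Prob}({\rm clear})\ge e^{-C(Q_n+1)\ln t}$. Since $n$ is arbitrary, (6) follows.

## VI. Discussion

When the diffusivities are bounded away from zero, the rate equation of heterogeneous annihilation is asymptotically exact in every dimension $d\ge3$. Correlations survive at leading order only in the factor $\gamma$ and the amplitude $A(D)$. Two effects prevent segregation: the reaction selects a single diffusivity, and in the selected state it damps perturbations fast enough for spatial averaging to remove them.

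When arbitrarily slow particles are present, voids invalidate the rate equation for $(d-2)\mu<3-d$. This failure concerns particles of fixed diffusivity, which are far faster than the typical survivor. It does not contradict the predicted density exponent $(2+2\mu)/(3+2\mu)$, which we have neither proved nor disproved.

We have not computed $A(D)$ or optimized $\kappa$. Mixtures in $d\le2$ also remain open. There a diffusion volume contains too few particles for the concentration estimates used here.
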